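\documentclass[reqno,11pt]{amsart}
\usepackage{mathrsfs,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\numberwithin{lem}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\ob}{\mathscr O}
\newcommand{\loc}{\mathrm{loc}}

\title{A short proof of the low energy expansion for planar obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{resolvent, scattering matrix, scattering phase, Dirichlet boundary conditions, equilibrium distribution}

\begin{document}

\begin{abstract}
We give a short proof of Christiansen and Datchev's convergent low energy expansion of the Dirichlet resolvent outside an arbitrary nonpolar compact set in the plane. We write the resolvent as a free potential, whose source on the obstacle is found by one orthogonal projection and one Neumann series. The resulting formula is holomorphic in the two variables $\lambda^2(\log\lambda-a)$ and $(\log\lambda-a)^{-1}$, where $a$ is determined by the logarithmic capacity, and the expansion is its Taylor series. The same construction gives the expansions of the scattering matrix and scattering phase.
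\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $\ob\subset\R^2$ be compact and let $\Omega=\R^2\setminus\ob$. The Dirichlet Laplacian on $\Omega$ has domain $\mathcal D=\{u\in H^1_0(\Omega)\colon\Delta u\in L^2(\Omega)\}$, and for $\im\lambda>0$ we denote its resolvent by $R(\lambda)=(-\Delta-\lambda^2)^{-1}$. For $\chi\in C_0^\infty(\R^2)$, the notation $\chi R(\lambda)\chi$ also stands for the continuation to the Riemann surface $\Lambda$ of $\log\lambda$. Our only hypothesis is that $\ob$ is \emph{not polar}, meaning that $C_0^\infty(\Omega)$ is not dense in $H^1(\R^2)$.

The three theorems below are due to Christiansen and Datchev \cite{cd}; the contribution of this paper is the proof. The main one is \cite[Theorem 1]{cd}, to which we have added the assertions of the first remark following it there.

\begin{thm}\label{t:res}
If $\ob$ is not polar, there exist $a\in\mathbb C$ and operators $B_{2j,k}\colon L^2_c(\Omega)\to\mathcal D_\loc$ such that, for all $\chi\in C_0^\infty(\R^2)$,
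\begin{equation}\label{e:res}
\chi R(\lambda)\chi=\sum_{j=0}^\infty\sum_{k=-j-1}^{j}\chi B_{2j,k}\chi\,\lambda^{2j}(\log\lambda-a)^k .
\end{equation}
The convergence is absolute in the operator norm $L^2(\Omega)\to\mathcal D$, uniformly on sectors near zero. The $B_{2j,k}$ with $k\neq0$ have finite rank. Exactly one harmonic function $G\in\mathcal D_\loc$ has $\log|x|-G(x)$ bounded near infinity, and
\begin{equation}\label{e:a}
B_{0,-1}=\frac1{2\pi}G\otimes G,\quad a=\log2-\gamma-C(\ob)+\frac{\pi i}2,\quad C(\ob):=\lim_{|x|\to\infty}\big(\log|x|-G(x)\big).
\end{equation}
\end{thm}

\noindent\textbf{Remarks.} 1. A series $\sum f_n(\lambda)$ \emph{converges absolutely, uniformly on sectors near zero} if for each $\varphi>0$ there is $\lambda_1>0$ such that $\sum\|f_n(\lambda)\|$ converges uniformly on $\{\lambda\in\Lambda\colon|\lambda|\le\lambda_1,\ |\arg\lambda|\le\varphi\}$.

\noindent 2. It is best to read \eqref{e:res} in the variables
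\begin{equation}\label{e:st}
L=\log\lambda-a,\qquad s=\lambda^2L,\qquad t=1/L .
\end{equation}
We have $\lambda^2=st$ and $s^jt^m=\lambda^{2j}L^{j-m}$, and $(s,t)\to(0,0)$ as $|\lambda|\to0$, uniformly for bounded $\arg\lambda$. So \eqref{e:res} and its convergence will follow if $\chi R(\lambda)\chi$ is a holomorphic function of $(s,t)$ near the origin of $\mathbb C^2$ whose Taylor monomials $s^jt^m$ all have $m\le2j+1$. This is what we prove. Since $\lambda\partial_\lambda=(2+t)s\partial_s-t^2\partial_t$, it also justifies differentiating term by term.

\medskip

Next, take $\chi_1,\chi_2\in C_0^\infty(\R^2)$ with $\chi_1=1$ near a closed disk containing $\ob$ and $\chi_2=1$ near $\supp\chi_1$. As in \cite{cd}, we define the scattering matrix on $L^2(\mathbb S^1)$ by the formula of Petkov and Zworski \cite{pz}, \cite[Theorem 4.26]{dz}:
\begin{equation}\label{e:pz}
S(\lambda)\phi(\omega)=\phi(\omega)+\frac1{4\pi i}\int e^{-i\lambda\omega\cdot x}\,[\Delta,\chi_1]R(\lambda)[\Delta,\chi_2]v\,dx,\qquad v(x)=\int_{\mathbb S^1}e^{i\lambda\theta\cdot x}\phi(\theta)\,d\theta .
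\end{equation}

\begin{thm}\label{t:smat}
If $\ob$ is not polar, there exist finite rank operators $S_{n,k}$ with
\[
S(\lambda)=I+\frac i2(1\otimes1)L^{-1}+S_{1,-1}\lambda L^{-1}+\sum_{n=2}^\infty\ \sum_{k=-\lfloor n/2\rfloor-1}^{\lfloor n/2\rfloor}S_{n,k}\lambda^nL^k .
\]
The convergence is absolute in trace norm, uniformly on sectors near zero.
\end{thm}

The last result is about the scattering phase $\sigma(\lambda)=\frac1{2\pi i}\tr\log S(\lambda)$.

\begin{thm}\label{t:phase}
If $\ob$ is not polar, there exist constants $a_{2j,k}$ and $b_{2j-1,k}$ with
\begin{align*}
\sigma(\lambda)&=\frac1{2\pi i}\log\Big(1+\frac{i\pi}L\Big)+\sum_{j=1}^\infty\sum_{k=-\infty}^ja_{2j,k}\lambda^{2j}L^k,\\
\sigma'(\lambda)&=\frac{-1}{2\lambda L(\log\lambda-\bar a)}+\sum_{j=1}^\infty\sum_{k=-\infty}^jb_{2j-1,k}\lambda^{2j-1}L^k .
\end{align*}
Both series converge absolutely, uniformly on sectors near zero. With $q=\log(\lambda/2)+C(\ob)+\gamma$, we have, as $\lambda\downarrow0$,
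\[
\sigma(\lambda)=\frac1\pi\arctan\frac{\pi}{2q}+O(\lambda^2\log\lambda),\qquad \sigma'(\lambda)=\frac{-2/\lambda}{4q^2+\pi^2}+O(\lambda\log\lambda).
\]
\end{thm}

\subsection{Background and context}
The study of these expansions goes back to MacCamy \cite{mac}. Forerunners of Theorem~\ref{t:res} were proved by Weck and Witsch \cite{ww}, up to a finite order, and by Kleinman and Vainberg \cite{kv} and Strohmaier and Waters \cite{sw}, for smooth boundaries; see \cite[Section 1.2]{cd} for a comparison. The proof in \cite{cd} covers every nonpolar compact set and is built on Vodev's resolvent identity \cite{vo}. It is extended to black box perturbations in \cite{cd2}. Our argument is special to the Dirichlet problem and does not reach that generality.

We borrow several ideas. The construction of equilibrium distributions and balayage by orthogonal projection, in a space of distributions of finite energy, is classical potential theory; see Deny \cite{deny}. Helmholtz potentials with densities in $H^{-1}(\R^2)$ supported on an arbitrary compact set, and their positivity at $\lambda=i$, are used at fixed frequency by Caetano, Chandler-Wilde, Claeys, Gibbs, Hewett, and Moiola \cite{cae}.

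Single layer equations at low frequency, for smooth boundaries or arcs, appear in work of Kress \cite{kress} and of Hanisch, Strohmaier, and Waters \cite{hsw}, among others. To the best of our recollection, weighting the mean of the density by $1/\log\lambda$ is due to Kress, and a rank one correction of the static problem by a multiple of $1/(\log\lambda-a)$, followed by a Neumann series, already occurs in the parametrix of \cite{kv}. Treating logarithmic quantities as independent analytic variables is a standard device in singular perturbation theory \cite{dlm}. What we add is the combination of these ideas in the formula \eqref{e:main}, which is valid for every nonpolar $\ob$ and from which all of Theorem~\ref{t:res} can be read.

\subsection{Discussion of methods and outline of proof}
We look for $R(\lambda)f$ in the form $R_0(\lambda)(f+\mu)$, where $R_0$ is the free resolvent and $\mu$ is supported on $\ob$. When $R_0$ is replaced by its leading part, the Riesz representation theorem solves this problem exactly, and the solution operator is affine in $t$. The remainder of $R_0$ is $O(s)$ and is handled by a Neumann series. Finally, $R(\lambda)$ does not see sources on $\ob$, so we may begin by subtracting from $f$ a source on $\ob$ of the same total mass. This removes the divergent term of $R_0(\lambda)f$ in advance.

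As a result, several steps of \cite{cd} are not needed: the a priori resolvent bound, Vodev's identity with its auxiliary spectral parameter, the cancellation of logarithms, the nonvanishing lemma for the denominator, the matching of coefficients that identifies $a$ and $B_{0,-1}$, and the appendices on polar sets and logarithmic series. We also use no parametrix, compactness argument, or Fredholm theory. Apart from textbook analysis, the only input is the series for the Hankel function.

Section~\ref{s:res} contains the whole proof of Theorem~\ref{t:res}. Section~\ref{s:scat} derives Theorems~\ref{t:smat} and~\ref{t:phase}.

\subsection{Notation and conventions}
\begin{itemize}
\item Functions on $\Omega$ are extended by zero, so $H^1_0(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in $H^1(\R^2)$. Elements of $L^2_c(\Omega)$ have bounded support, and $u\in\mathcal D_\loc$ means that $\chi u\in\mathcal D$ for all $\chi\in C_0^\infty(\R^2)$.
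\item $(\mu,h)$ is the \emph{bilinear} pairing of a compactly supported $\mu\in H^{-1}(\R^2)$ with a function $h$ which is $H^1$ near $\supp\mu$. We put $\|\mu\|_{H^{-1}}^2=(2\pi)^{-2}\int|\hat\mu|^2(1+|\xi|^2)^{-1}d\xi$. For real $g$, the operator $g\otimes g$ is $f\mapsto(f,g)g$.
\item $D$ is an arbitrary open disk containing $\ob$, and $Y=\{\mu\in H^{-1}(\R^2)\colon\supp\mu\subset\overline D\}$. The letter $K$ denotes constants which may depend on $D$.
\item $\gamma$ is Euler's constant and $\gamma_0=\log2-\gamma+\pi i/2$. The upper half plane is the part of $\Lambda$ where $0<\arg\lambda<\pi$.
\end{itemize}

\section{The resolvent}\label{s:res}

\subsection{The free resolvent}
For $\im\lambda>0$, the Fourier multiplier $R_0(\lambda)=(|\xi|^2-\lambda^2)^{-1}$ maps $H^{-1}(\R^2)$ to $H^1(\R^2)$. It is convolution with
\[
\frac i4H_0^{(1)}(\lambda|x|)=\sum_{j=0}^\infty\lambda^{2j}\Big(\log\lambda-\gamma_0+\log|x|-\sum_{n=1}^j\frac1n\Big)m_j(x),\qquad m_j(x)=-\frac{(-|x|^2/4)^j}{2\pi(j!)^2};
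\]
see \cite[\S10.8]{nist}. Let $N$ be convolution with $-\frac1{2\pi}\log|x|$, so that $-\Delta N=I$. For $j\ge1$, let $M_j$ and $N_j$ be convolution with $m_j$ and $(\log|x|-\sum_{n=1}^j\frac1n)m_j$, respectively. Then $R_0(\lambda)=A+E$ on $Y$, where
\begin{equation}\label{e:AE}
A=N-\frac{\log\lambda-\gamma_0}{2\pi}\,1\otimes1,\qquad E=\sum_{j=1}^\infty\lambda^{2j}\big(N_j+(\log\lambda-\gamma_0)M_j\big).
\end{equation}
The operator $M_j$ has finite rank, because its values are polynomials of degree at most $2j$.

\begin{lem}\label{l:free}
The norms of $N_j,M_j\colon Y\to H^2(D)$ are at most $K^j/(j!)^2$, and $N\colon Y\to H^1(D)$ is bounded. If $\mu,\mu'\in H^{-1}(\R^2)$ have compact support, then $(\mu,N\mu')=(\mu',N\mu)$, and
\begin{equation}\label{e:pos}
(\bar\mu,N\mu)\ge\|\mu\|_{H^{-1}}^2\qquad\text{when }(\mu,1)=0 .
\end{equation}
\end{lem}

\begin{proof}
Take $\psi\in C_0^\infty(\R^2)$ equal to $1$ near $\overline D-\overline D$. If $k$ is the kernel of $N_j$ or $M_j$ and $\mu\in Y$, then $k*\mu=(\psi k)*\mu$ in $D$. Since $j\ge1$, the derivatives of $k$ of order at most three are $O(1/|x|)$ at the origin, and $\|\psi k\|_{W^{3,1}}\le K^j/(j!)^2$. Hence $|\widehat{\psi k}(\xi)|\le K^j(j!)^{-2}(1+|\xi|)^{-3}$, which gives the first assertion. The second follows by solving $R_0(i)=A+E$ for $N$. The symmetry holds for smooth $\mu,\mu'$ because the kernel is even, and in general by mollification.

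If $(\mu,1)=0$, then $A\mu=N\mu$. Enlarge $D$ to contain $\supp\mu$, and note that $E\to0$ as $\lambda=i\kappa\to0$. Thus
\[
(\bar\mu,N\mu)=\lim_{\kappa\downarrow0}\,(\bar\mu,R_0(i\kappa)\mu)=\lim_{\kappa\downarrow0}\frac1{(2\pi)^2}\int\frac{|\hat\mu(\xi)|^2}{|\xi|^2+\kappa^2}\,d\xi\ge\|\mu\|_{H^{-1}}^2 .\qedhere
\]
\end{proof}

\subsection{The Dirichlet condition}
Put
\[
X=\{\mu\in H^{-1}(\R^2)\colon\supp\mu\subset\ob\},\qquad X_0=\{\mu\in X\colon(\mu,1)=0\}.
\]
The space $X$ is the annihilator of $C_0^\infty(\Omega)$. By the Hahn--Banach theorem, $H^1_0(\Omega)$ is the annihilator of $X$ in $H^1(\R^2)$, and our hypothesis that $\ob$ is not polar says that $X\ne\{0\}$.

We say that $h\in H^1(D)$ \emph{vanishes on $\ob$} if $(\mu,h)=0$ for all $\mu\in X$. In that case $\chi h\in H^1_0(\Omega)$ for all $\chi\in C_0^\infty(D)$, because $\chi X\subset X$.

\begin{lem}\label{l:static}
There are a bounded operator $T_0\colon H^1(D)\to X_0$, a real $\nu\in X$ with $(\nu,1)=1$, and a real number $C$, such that the functions
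\begin{equation}\label{e:GP}
G:=-2\pi N\nu-C,\qquad Ph:=h-NT_0h-(\nu,h)\quad(h\in H^1(D))
\end{equation}
vanish on $\ob$. Moreover $T_01=0$, the distribution $T_0h$ depends only on $h$ near $\ob$, and $T_0$, $\nu$, $C$ do not depend on $D$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:free}, $(\bar\mu,N\mu')$ is an inner product on $X_0$ whose norm is equivalent to that of $H^{-1}$. By the Riesz representation theorem there is a unique $T_0h\in X_0$, depending boundedly on $h$, with
\begin{equation}\label{e:T0}
(\mu,h-NT_0h)=0\qquad\text{for all }\mu\in X_0 .
\end{equation}
Uniqueness shows that $T_0$ preserves real functions, that $T_01=0$, and that $T_0h$ depends only on $h$ near $\ob$.

Take a nonzero $\mu_1\in X$ and $\psi\in C_0^\infty(\R^2)$ with $(\mu_1,\psi)=1$. Set
\[
\nu_1=\re(\psi\mu_1),\qquad\nu=\nu_1-T_0N\nu_1,\qquad C=-2\pi(\nu,N\nu).
\]
Then $(\nu,1)=1$, so $X=X_0\oplus\mathbb C\nu$. By \eqref{e:T0}, $X_0$ annihilates $N\nu$, $G$, and $Ph$. Finally, $(\nu,G)=0$ by the choice of $C$, and $(\nu,Ph)=-(T_0h,N\nu)=0$.
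\end{proof}

In the language of potential theory, $\nu$ is the equilibrium distribution of $\ob$.

\subsection{A resolvent identity}
Define $a=\gamma_0-C$, and let $L$, $s$, $t$ be as in \eqref{e:st}. Then $\log\lambda-\gamma_0=L-C$, so $A\nu=-(G+L)/2\pi$, while $A=N$ on $X_0$. Therefore the operators
\begin{equation}\label{e:TQ}
Th:=T_0h-2\pi t\,(\nu,h)\,\nu,\qquad Qh:=Ph-t\,(\nu,h)\,G
\end{equation}
satisfy
\begin{equation}\label{e:key}
h-ATh=Qh .
\end{equation}
Both are affine in $t$. Also $Th\in X$, and $Qh$ vanishes on $\ob$.

We let them act on the Hilbert space
\[
W=\{h\in H^1(D)\colon\Delta h\in L^2(D\cap\Omega)\},
\]
with the graph norm, where $\Delta h$ is computed in $D\cap\Omega$. By Lemma~\ref{l:free}, $ET$ is bounded on $W$. In $D\cap\Omega$ we have $\Delta Ph=\Delta h$ and $\Delta G=0$. By the product rule, for $\chi\in C_0^\infty(D)$ it follows that $\chi G\in\mathcal D$ and that $\chi P$ and $\chi Q$ are bounded $W\to\mathcal D$.

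\begin{lem}\label{l:id}
Suppose that $\im\lambda>0$, $L\ne0$, and $I+ET$ is invertible on $W$. Let $f\in L^2(\Omega)$ be supported in $D$, let $g\in f+X$, and put $h=(I+ET)^{-1}R_0(\lambda)g$. Then $R(\lambda)f=R_0(\lambda)(g-Th)$, and this function equals $Qh$ in $D$.
\end{lem}

\begin{proof}
Since $g=f$ in $\Omega$, we have $R_0(\lambda)g\in W$, so $h$ is defined. The function $u=R_0(\lambda)(g-Th)$ belongs to $H^1(\R^2)$ and solves $(-\Delta-\lambda^2)u=f$ in $\Omega$. In $D$, \eqref{e:key} gives
\[
u=(I+ET)h-(A+E)Th=Qh .
\]
So $u$ vanishes on $\ob$. Hence $u\in H^1_0(\Omega)$, and $u=R(\lambda)f$.
\end{proof}

\subsection{Resolvent expansions}

\begin{proof}[Proof of Theorem~\ref{t:res}]
Given $\chi$, take $D\supset\ob\cup\supp\chi$. Put $\Pi f=f-(f,1)\nu$. Since $(\Pi f,1)=0$, we have $R_0(\lambda)\Pi=(N+E)\Pi$. The operator $N\Pi\chi$ is bounded $L^2(\Omega)\to W$, because $-\Delta N\Pi\chi f=\chi f$ in $\Omega$.

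In the variables \eqref{e:st},
\begin{equation}\label{e:Est}
E=\sum_{j=1}^\infty s^j\big(t^j(N_j-CM_j)+t^{j-1}M_j\big).
\end{equation}
By Lemma~\ref{l:free}, this is an entire function of $(s,t)\in\mathbb C^2$ with values in the bounded operators $Y\to W$, and it is zero when $s=0$. Hence $\|ET\|_{W\to W}\le\frac12$ on a polydisk $U$ about the origin. Applying Lemma~\ref{l:id} with $\chi f$ in place of $f$, and with $g=\Pi\chi f$, we find
\begin{equation}\label{e:main}
\chi R(\lambda)\chi=\chi\,Q\sum_{n=0}^\infty(-ET)^n\,(N+E)\,\Pi\,\chi
\end{equation}
whenever $\im\lambda>0$ and $(s,t)\in U$.

The right side is a holomorphic function of $(s,t)\in U$ with values in the bounded operators $L^2(\Omega)\to\mathcal D$. By Cauchy's estimates, its Taylor series converges absolutely and uniformly on a smaller polydisk. For any $\varphi>\pi$ and small enough $\lambda_1$, the connected sector $\{|\lambda|\le\lambda_1,\ |\arg\lambda|\le\varphi\}$ is mapped into that polydisk. So this series gives the continuation of $\chi R(\lambda)\chi$ to the sector.

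We now read off the coefficients. By \eqref{e:TQ} and \eqref{e:Est}, the monomials $s^jt^m$ of $ET$ have $j\ge1$ and $m\le j+1\le2j$. Those of $N+E$ also have $m\le2j$. This inequality is preserved by products, and the factor $Q$ raises $m$ by at most one. Thus $0\le m\le2j+1$ in \eqref{e:main}. Since $s^jt^m=\lambda^{2j}L^{k}$ with $k=j-m$, this is exactly the range $-j-1\le k\le j$ in \eqref{e:res}.

The coefficient of $s^jt^m$ is $\chi B_{2j,j-m}\chi$, where $B_{2j,j-m}$ is a finite sum of products of the coefficients of $Q$, $T$, $N+E$, and $\Pi$. None of these depends on $D$ or $\chi$, so $B_{2j,j-m}$ is a well defined operator $L^2_c(\Omega)\to\mathcal D_\loc$. If $m\ne j$, each product contains a factor $M_l$ or one of the rank one terms in \eqref{e:TQ}, so $B_{2j,j-m}$ has finite rank.

It remains to prove \eqref{e:a} and the uniqueness of $G$. At $s=0$ the right side of \eqref{e:main} is $\chi QN\Pi\chi$. Using $(\Pi f,1)=0$ and $(\nu,G)=0$, we get
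\[
B_{0,-1}f=-(\nu,N\Pi f)\,G=-(\Pi f,N\nu)\,G=\frac1{2\pi}(\Pi f,G+C)\,G=\frac1{2\pi}(f,G)\,G .
\]
The function $G$ is real, harmonic in $\Omega$, and in $\mathcal D_\loc$. As $|x|\to\infty$, we have $\log|x-\cdot|-\log|x|=O(1/|x|)$ in $C^1(\overline D)$, so
\begin{equation}\label{e:inf}
-2\pi N\mu(x)=(\mu,1)\log|x|+O(1/|x|),\qquad\mu\in X .
\end{equation}
Taking $\mu=\nu$ gives $\log|x|-G(x)\to C$. Hence $C=C(\ob)$, and \eqref{e:a} holds.

Finally, let $w\in\mathcal D_\loc$ be harmonic in $\Omega$ and bounded near infinity. Then $w$ vanishes on $\ob$, and $\mu=-\Delta w$, computed in $\R^2$, belongs to $X$. By \eqref{e:inf} and Liouville's theorem, $w=N\mu+c$ with $c$ constant, and boundedness forces $(\mu,1)=0$. Now $0=(\bar\mu,w)=(\bar\mu,N\mu)$, so $\mu=0$ by \eqref{e:pos}, and $c=(\nu,w)=0$. Thus $w=0$, which shows that $G$ is unique.
\end{proof}

\section{The scattering matrix and scattering phase}\label{s:scat}

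Take $D\supset\supp\chi_2$ and put
\[
Z=T(I+ET)^{-1}=\sum_{n=0}^\infty(-TE)^nT\colon W\to X .
\]
As in the last proof, $Z$ is holomorphic in $(s,t)\in U$, its monomials have $m\le2j+1$, and $Z=T$ when $s=0$. Also $Zh$ depends only on $h$ near $\ob$. With $v$ as in \eqref{e:pz}, define $F\colon X\to L^2(\mathbb S^1)$ and $\widetilde F\colon L^2(\mathbb S^1)\to W$ by
\[
F\mu(\omega)=(\mu,e^{-i\lambda\omega\cdot x}),\qquad\widetilde F\phi=v|_D .
\]
Expanding the exponentials gives $F=\sum_l\lambda^lF_l$ and $\widetilde F=\sum_l\lambda^l\widetilde F_l$, where $F_l$ and $\widetilde F_l$ have rank at most $l+1$ and norm at most $K^{l+1}/l!$. Hence $F$ and $\widetilde F$ are entire in $\lambda$ in trace norm.

\begin{proof}[Proof of Theorem~\ref{t:smat}]
Let $\im\lambda>0$ and $(s,t)\in U$. Put $f=[\Delta,\chi_2]v=(\Delta+\lambda^2)(\chi_2v)$, so that $R_0(\lambda)f=-\chi_2v$. Lemma~\ref{l:id} with $g=f$ gives $u:=R(\lambda)f=R_0(\lambda)(f+Zv)$. Since $\chi_1f=0$ and $\chi_1Zv=Zv$, we have
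\[
[\Delta,\chi_1]u=(\Delta+\lambda^2)(\chi_1u)+Zv .
\]
The first term on the right pairs to zero with $e^{-i\lambda\omega\cdot x}$. So \eqref{e:pz} becomes
\begin{equation}\label{e:S}
S(\lambda)=I+\frac1{4\pi i}FZ\widetilde F,
\end{equation}
and this persists on sectors near zero by continuation.

The product $FZ\widetilde F$ is holomorphic in trace norm near the origin, as a function of three independent variables $(\lambda,s,t)$, and its Taylor coefficients have finite rank. A monomial $\lambda^ls^jt^m$ in it equals $\lambda^nL^k$ with $n=l+2j$ and $-j-1\le k\le j$. Collecting the finitely many terms with the same $(n,k)$ gives the stated ranges and convergence. The terms with $n\le1$ come from $FT\widetilde F$ and contain $F_0$ or $\widetilde F_0$. Since $F_0T_0=0$ and $T_0\widetilde F_0=0$, only $k=-1$ occurs among them. Finally, $F_0T\widetilde F_0=-2\pi t\,(1\otimes1)$, which gives the leading term.
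\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:phase}]
Let $V=\frac1{4\pi i}Z\widetilde FF\colon X\to X$. The operator $\widetilde FF$ is convolution with $2\pi J_0(\lambda|x|)$, that is,
\[
\widetilde FF=2\pi\Big(1\otimes1-2\pi\sum_{j=1}^\infty(st)^jM_j\Big).
\]
As the rank of $M_j$ is $O(j^2)$, Lemma~\ref{l:free} shows that $V$ is holomorphic in trace norm in the two variables $(s,t)\in U$. When $s=0$ we have $V\mu=i\pi t\,(\mu,1)\,\nu$. In particular $V=0$ at the origin, so
\[
p(s,t)=\tr\log(I+V)=\sum_{n=1}^\infty\frac{(-1)^{n+1}}n\tr V^n
\]
is holomorphic near the origin, and $p(0,t)=\log(1+i\pi t)$. By \eqref{e:S} and cyclicity of the trace, $2\pi i\,\sigma(\lambda)=p(s,t)$. The Taylor series of $p$ is the series for $\sigma$.

Similarly, $2\pi i\,\lambda\sigma'(\lambda)=\big((2+t)s\partial_s-t^2\partial_t\big)p$ is holomorphic in $(s,t)$, and at $s=0$ it equals $-i\pi/(L(L+i\pi))$. Since $L+i\pi=\log\lambda-\bar a$, and since $s/\lambda$ is bounded on sectors near zero, this gives the series for $\sigma'$ and its convergence. The last two formulas follow because $L=q-i\pi/2$ and $s=O(\lambda^2\log\lambda)$ as $\lambda\downarrow0$.
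\end{proof}

\begin{thebibliography}{99}

\bibitem{cae} A. M. Caetano, S. N. Chandler-Wilde, X. Claeys, A. Gibbs, D. P. Hewett, and A. Moiola, \emph{Integral equation methods for acoustic scattering by fractals}, arXiv:2309.02184.

\bibitem{cd} T. J. Christiansen and K. Datchev, \emph{Low energy scattering asymptotics for planar obstacles}, arXiv:2210.05744.

\bibitem{cd2} T. J. Christiansen and K. Datchev, \emph{Low energy resolvent expansions in dimension two}, arXiv:2312.13446.

\bibitem{dlm} M. Dalla Riva, M. Lanza de Cristoforis, and P. Musolino, \emph{Singularly Perturbed Boundary Value Problems: A Functional Analytic Approach}, Springer, 2021.

\bibitem{deny} J. Deny, \emph{Les potentiels d'\'energie finie}, Acta Math. 82 (1950), 107--183.

\bibitem{dz} S. Dyatlov and M. Zworski, \emph{Mathematical Theory of Scattering Resonances}, Amer. Math. Soc., 2019.

\bibitem{hsw} F. Hanisch, A. Strohmaier, and A. Waters, \emph{A relative trace formula for obstacle scattering}, arXiv:2002.07291.

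\bibitem{kv} R. Kleinman and B. Vainberg, \emph{Full low-frequency asymptotic expansion for second-order elliptic equations in two dimensions}, Math. Methods Appl. Sci. 17 (1994), 989--1004.

\bibitem{kress} R. Kress, \emph{On the low wave number behavior of two-dimensional scattering problems for an open arc}, Z. Anal. Anwend. 18 (1999), 297--305.

\bibitem{mac} R. C. MacCamy, \emph{Low frequency acoustic oscillations}, Quart. Appl. Math. 23 (1965), 247--255.

\bibitem{nist} F. W. J. Olver, D. W. Lozier, R. F. Boisvert, and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge Univ. Press, 2010.

\bibitem{pz} V. Petkov and M. Zworski, \emph{Semi-classical estimates on the scattering determinant}, Ann. Henri Poincar\'e 2 (2001), 675--711.

\bibitem{sw} A. Strohmaier and A. Waters, \emph{Geometric and obstacle scattering at low energy}, arXiv:1907.01444.

\bibitem{vo} G. Vodev, \emph{Semi-classical resolvent estimates and regions free of resonances}, Math. Nachr. 287 (2014), 825--835.

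\bibitem{ww} N. Weck and K. J. Witsch, \emph{Exact low frequency analysis for a class of exterior boundary value problems for the reduced wave equation in two dimensions}, J. Differential Equations 100 (1992), 312--340.

\end{thebibliography}

\end{document}
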